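\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{Deligne}{Deligne's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Discrete restriction beyond the decoupling exponent]{Discrete restriction beyond the decoupling exponent for nonsingular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
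We determine the exact power of $N$ in the $\ell^2\to L^p$ discrete restriction inequality for the graph of every nonsingular integral form of degree at least three in $d$ variables, for $2\le p\le 2+\frac{21}{5d+14}$. In many variables this range passes the decoupling exponent $2+\frac4d$, which is optimal for the paraboloid. No convexity or diagonal structure is assumed. For nonsingular positive definite forms we obtain the conjecture of Cook, Hughes and Palsson in this range, up to logarithms. We also show that the conjecture fails in its full range for some such forms. The proof uses a sieve, moduli with six prime factors, and Deligne's bound for exponential sums.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is discrete restriction for a form $\form\in\Z[x_1,\dots,x_d]$ of degree $k\ge2$ in $d\ge2$ variables. We call $\form$ \emph{nonsingular} if $\nabla\form$ has no zero in $\C^d$ other than the origin. Two extension operators are attached to a form. When $\form$ is positive definite and $\lambda\ge2$ is an integer, the level set $\form=\lambda$ gives
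\[
E_\lambda a(\xi):=\sum_{n\in\Z^d,\ \form(n)=\lambda}a(n)\,e(n\cdot\xi),\qquad \xi\in\T^d .
\]
For any form and any integer $N\ge2$, the graph of $\form$ gives
\[
E_Na(\xi,t):=\sum_{n\in\Z^d\cap[-N,N]^d}a(n)\,e\big(n\cdot\xi+\form(n)t\big),\qquad(\xi,t)\in\T^{d+1}.
\]
Bounds for $E_\lambda$ are bounds for the eigenfunctions of an elliptic operator of order $k$ on the torus. Bounds for $E_N$ are periodic Strichartz estimates for the dispersion relation $\form$. Cook, Hughes and Palsson \cite{CHP} proposed the following.

\begin{conjecture}[\cite{CHP}]\label{conj}
If $\form$ is positive definite and $d>2k$, then for all $1\le p\le\infty$ and $\epsilon>0$,
\[
\|E_\lambda a\|_{L^p(\T^d)}\lesssim_{\form,p,\epsilon}\lambda^\epsilon\big(1+\lambda^{\frac{d-k}{2k}-\frac d{kp}}\big)\|a\|_{\ell^2}.
\]
\end{conjecture}

\noindent They also conjectured that $\lambda^\epsilon$ can be omitted when $k\ge3$. The two terms agree at $p_c:=2+\frac{2k}{d-k}$. The corresponding exponent for $E_N$ is $2+\frac{2k}d$.

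For $p$ well above $p_c$ the circle method applies. It was used in \cite{CHP} for forms that satisfy Birch's criterion; see also \cite{HH} for the graphs of diagonal forms and \cite{Pezzi} for the sphere. Below $p_c$ the main tool has been decoupling. For a hypersurface of dimension $n$ with definite second fundamental form, Bourgain and Demeter \cite{BD} obtained discrete restriction with an $\epsilon$-loss for $p\le2+\frac4n$. We call $2+\frac4n$ the \emph{decoupling exponent}.

Two obstacles separate that theorem from Conjecture~\ref{conj}. First, the level sets of a positive definite form need not be convex, and $\ell^2$ decoupling into caps loses a power when the curvatures have mixed signs \cite{BD:Hypersurf}. For surfaces in $\R^3$ there are substitutes due to Guth, Maldague and Oh \cite{GMO} and to Jing and Wu \cite{JW}. Second, decoupling uses only the quadratic Taylor expansion of the hypersurface, and its exponent is optimal for the paraboloid. The conjecture asks for a gain from the higher degree.

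Our main result overcomes the first obstacle and gives such a gain for all nonsingular forms in sufficiently many variables. Let $m(\form)$ be the largest dimension of a linear subspace of $\Q^d$ on which $\form$ vanishes, and put
\[
p_d:=2+\max\Big\{\frac4d,\ \frac{21}{5d+14}\Big\}.
\]

\begin{theorem}\label{theorem:main}
Let $\form$ be a nonsingular integral form of degree $k\ge3$ in $d$ variables. If $2\le p\le p_d$ and $\epsilon>0$, then
\begin{equation}\label{eq:main}
\|E_Na\|_{L^p(\T^{d+1})}\lesssim_{\form,\epsilon}N^{m(\form)(\frac12-\frac1p)+\epsilon}\|a\|_{\ell^2}.
\end{equation}
If $m(\form)=0$, then $N^\epsilon$ may be replaced by $(\log N)^C$, where $C=C(d,k)$.
\end{theorem}

The exponent $m(\form)(\frac12-\frac1p)$ is optimal for every $\form$. Indeed, if $a$ is the indicator function of the integer points of $[-N,N]^d$ on a rational subspace of dimension $m$ where $\form$ vanishes, then $|E_Na|\gtrsim N^m$ on a set of measure $\gtrsim N^{-m}$.

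A positive definite form has $m(\form)=0$, and its level set $\form=\lambda$ is a slice of its graph with $N\eqsim\lambda^{1/k}$. Theorem~\ref{theorem:main} therefore contains the following.

\begin{corollary}\label{cor}
Let $\form$ be a nonsingular, positive definite, integral form of degree $k\ge3$. For $2\le p\le p_d$,
\[
\|E_\lambda a\|_{L^p(\T^d)}\lesssim_\form(\log\lambda)^C\|a\|_{\ell^2}.
\]
\end{corollary}

The number $p_d$ exceeds the decoupling exponent of the graph when $d\ge57$, and that of the level set when $d\ge78$. These thresholds do not depend on $k$, whereas Birch's criterion requires $d>(k-1)2^k$. When $d\ge99$ we have $p_d>2+\frac4{d-2}$, and the estimate of Corollary~\ref{cor} at $p=p_d$ is false for the sphere. Thus the hypothesis $k\ge3$ is needed. The forms $(x_1^2+\dots+x_d^2)^{k/2}$ show that nonsingularity cannot simply be dropped either.

The proof of Theorem~\ref{theorem:main} starts from an estimate at the decoupling exponent which needs no hypothesis on curvature. A \emph{box} is a product of intervals.

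\begin{theorem}\label{theorem:varieties}
Let $V\subset\C^D$ be an algebraic set of dimension at most $n$, where $1\le n\le D$, defined by polynomials of degree at most $k$. Let $B\subset[-N,N]^D$ be a box and let $X=V\cap B\cap\Z^D$. Let $M\ge1$, and suppose that each affine subspace contained in $V$ has at most $M$ points of $X$. Then for $2\le p\le2+\frac4n$,
\[
\Big\|\sum_{\nu\in X}a(\nu)e(\nu\cdot x)\Big\|_{L^p(\T^D)}\lesssim_{D,k}(\log N)^{C}M^{\frac12-\frac1p}\|a\|_{\ell^2},
\]
where $C=C(D,k)$.
\end{theorem}

In particular, Conjecture~\ref{conj} holds for $p\le2+\frac4{d-1}$ for every positive definite form, singular or not.

Our last result limits how far Corollary~\ref{cor} can be extended.

\begin{theorem}\label{theorem:counter}
Let $k\ge4$ be even, let $d>2k$ and put $s=\lceil d/2\rceil$. There is a nonsingular, positive definite, integral form of degree $k$ in $d$ variables such that, for infinitely many $\lambda$ and all $p\ge2$,
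\[
\|E_\lambda\|_{\ell^2\to L^p}\gtrsim\lambda^{\frac1k(\frac{s-2}2-\frac sp)}.
\]
For this form the norm of $E_\lambda$ grows like a power of $\lambda$ along a sequence whenever $p>2+\frac8{d-4}$. Conjecture~\ref{conj} fails for it at $p=p_c$ if $k\ge6$, and also if $k=4$ and $d$ is odd.
\end{theorem}

So, for every even $k\ge4$ and $d>2k$, the supremum of the exponents for which Corollary~\ref{cor} holds lies between $2+\frac{21}{5d+14}$ and $2+\frac8{d-4}$. We do not determine it, and we do not expect $p_d$ to be optimal.

We now describe the method and its sources. Wei \cite{Wei}, who credits work of Lewko on the squares, recently showed that for the paraboloid a weak non-concentration estimate implies the estimate at $p=2+\frac4d$. His idea is to replace the equation by a congruence and to average over prime moduli. Section~\ref{section:sparse} is a version of this idea for general varieties. We prove the required non-concentration by a broad--narrow argument in the tradition of \cite{BCT,BG,Bourgain:moment}. The narrow case is where convexity is normally used. We treat it by showing that the projection onto a variety is nearly a local operator.

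To pass the decoupling exponent we divide a level set of $E_Na$ into two parts. One part is crowded in the cosets of many torsion subgroups of the torus, and there Wei's averaging is more efficient. The other part is spread out. For it we prove an uncertainty principle modulo a product of six primes, which is stronger than what the square-root bound for the kernel gives. Heath-Brown \cite{HB} used composite moduli to pass a similar barrier in counting points on hypersurfaces. The degree enters through the dimension of the singular locus of an auxiliary form in $9d$ variables.

\subsection{Organization of the paper}

Section~\ref{section:notation} fixes notation, and Section~\ref{section:counter} proves Theorem~\ref{theorem:counter}. In Section~\ref{section:sparse} we approximate the projection onto a variety by a short sum of translations. We use this in Section~\ref{section:LW} to prove Theorem~\ref{theorem:varieties}. Section~\ref{section:decomposition} reduces Theorem~\ref{theorem:main} to an estimate on a finite group, Theorem~\ref{theorem:local}, which is proved in Section~\ref{section:local}.

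\section{Notation}\label{section:notation}

\begin{itemize}
\item We put $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The letter $\ell$, outside the symbol $\ell^2$, denotes a prime.
\item We write $f\lesssim g$ if $|f|\le Cg$, and $f\eqsim g$ if $f\lesssim g\lesssim f$. The constant $C$ may change from line to line. In Sections~\ref{section:sparse} and \ref{section:LW} constants depend only on $D$ and $k$. Elsewhere implied constants may depend on $\form$ and $\epsilon$.
\item We put $L=\log N$ and assume that $N$ is large, since the upper bounds are trivial for bounded $N$.
\item We write $|A|$ for normalized Haar measure and $\#A$ for cardinality. An average over a finite set is denoted by $\avg$.
\item The symbol $\one_A$ denotes both the indicator function of $A$ and multiplication by it. An unlabelled norm is an $L^2$ norm or an operator norm on $L^2$.
\item For a set $X$ of frequencies, $P_X$ is the Fourier multiplier with symbol $\one_X$. Note that $\|P_X\one_A\|=\|\one_AP_X\|$.
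\item We write $\T^D[q]=q^{-1}\Z^D/\Z^D$ for the $q$-torsion subgroup of $\T^D$.
\item We put $\vartheta(T)=\sum_{\ell\le T}\log\ell$. By Chebyshev's estimates, $\vartheta(T)\eqsim T$ for $T\ge2$.
\end{itemize}

\section{Spheres inside nonsingular level sets}\label{section:counter}

\begin{proof}[Proof of Theorem~\ref{theorem:counter}]
Write the variables as $(x,y)\in\C^s\times\C^{d-s}$. Let $\mathcal L$ be the space of forms of degree $k$ whose restriction to $y=0$ is a scalar multiple of $(x\cdot x)^{k/2}$. The base locus of this linear system is the projective quadric $y=0$, $x\cdot x=0$, which has dimension $s-2$. By Bertini's theorem a general member $\form$ of $\mathcal L$ is nonsingular away from the base locus. Its derivatives $\partial_{y_i}\form(x,0)$ are $d-s\ge s-1$ general forms of degree $k-1$, so they have no common zero on the base locus. Hence the nonsingular forms are a nonempty Zariski open subset of $\mathcal L$.

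The positive definite forms are an open subset of the real points of $\mathcal L$, and this subset contains $(x\cdot x)^{k/2}+(y\cdot y)^{k/2}$. We can therefore choose a rational member of $\mathcal L$ with both properties. After clearing denominators, $\form$ is integral and $\form(x,0)=c(x\cdot x)^{k/2}$ with $c$ a positive integer.

For each large $N$, the pigeonhole principle gives $\mu\eqsim N^2$ such that $x\cdot x=\mu$ has $\gtrsim N^{s-2}$ solutions in $\Z^s$. Let $a$ be the indicator function of the corresponding points $(x,0)$, and let $\lambda=c\mu^{k/2}\eqsim N^k$. Then $|E_\lambda a(\xi)|\ge\frac12\|a\|_{\ell^2}^2$ when $|\xi_1|,\dots,|\xi_s|$ are at most a small multiple of $1/N$. This gives
\[
\|E_\lambda a\|_p\gtrsim N^{\frac{s-2}2-\frac sp}\|a\|_{\ell^2}.
\]
The exponent is positive for $p>2+\frac4{s-2}$, and $\frac4{s-2}\le\frac8{d-4}$. At $p=p_c$ the exponent equals $\frac{sk}{2d}-1$, which is positive in the cases stated.
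\end{proof}

\section{Sparse approximation of the projection onto a variety}\label{section:sparse}

In this section and the next, $V,B,n,M$ are as in Theorem~\ref{theorem:varieties}. Call a set $X\subset V\cap B\cap\Z^D$ \emph{closed} if it is nonempty and is the set of common zeros in $B\cap\Z^D$ of some polynomials of degree at most $k$. Let $I(X)$ be the space of rational polynomials of degree at most $k$ that vanish on $X$.

The space $I(X)$ is the kernel of an integer matrix with $O(1)$ columns and entries at most $N^k$. By Cramer's rule it has a basis $\mathcal F(X)$ of integer polynomials with coefficients at most $N^C$. This basis also spans the complex kernel. Consequently the common zeros of $\mathcal F(X)$ in $\C^D$ lie in $V$, and those in $B\cap\Z^D$ are exactly the points of $X$.

\begin{lemma}\label{lemma:classes}
A closed set meets $O(\ell^n)$ residue classes modulo each prime $\ell$.
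\end{lemma}

\begin{proof}
Consider the matrix of values on $X$ of the monomials of degree at most $D\ell$. Every function on $\F_\ell^D$ is a polynomial of such degree. So the rank of this matrix modulo $\ell$ is the number of classes that meet $X$. Its rank over $\C$ is at least as large, and is at most the dimension of the space of functions on $V$ given by polynomials of degree at most $D\ell$. For an irreducible variety $V'$ of dimension at most $n$, that dimension is at most $\deg(V')\binom{D\ell+n}n$ by \cite{Chardin}. The degrees of the components of $V$ sum to at most $k^D$ by B\'ezout's inequality.
\end{proof}

We work on the finite group $G=\T^D[R]$, where $R=N^{D+2}$, with its probability measure. We index its characters by the integer points of $[-R/2,R/2)^D$. A function with frequencies in $B$ is also regarded as a trigonometric polynomial on $\T^D$, with the same $L^2$ norm.

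\begin{lemma}\label{lemma:sparse}
Let $X$ be closed and $0<\gamma<1$. There is a set $S\subset G$ with $\#S\le L^C\gamma^{-n-2}$, and an operator $Kg(x)=\sum_{s\in S}c_sg(x-s)$ on $L^2(G)$, such that $\|K-P_X\|\le\gamma$.
\end{lemma}

\begin{proof}
Let $\mu_\ell$ be the indicator function of $X+\ell\Z^D$, and put
\[
\mu(\nu)=\one_B(\nu)\,\frac1{\vartheta(T)}\sum_{\ell\le T}\mu_\ell(\nu)\log\ell .
\]
Then $\mu=1$ on $X$. If $\nu\in B\setminus X$, choose $F\in\mathcal F(X)$ with $0<|F(\nu)|\le N^C$. Every prime with $\mu_\ell(\nu)=1$ divides $F(\nu)$, so $0\le\mu(\nu)\lesssim L/T$. Taking $T=CL/\gamma$, we obtain $|\mu-\one_X|\le\gamma/2$ everywhere.

By Cauchy--Schwarz, Plancherel and Lemma~\ref{lemma:classes}, $\mu_\ell$ is a combination of the functions $e(\nu\cdot y)$, $y\in\T^D[\ell]$, whose coefficients have absolute sum $O(\ell^{n/2})$. For each real $y$, the usual bound for the Dirichlet kernel shows that $\one_B(\nu)e(\nu\cdot y)$ is a combination of the functions $e(-\nu\cdot x)$, $x\in G$, whose coefficients have absolute sum $O(L^D)$. Therefore
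\[
\mu(\nu)=\sum_{x\in G}c(x)e(-\nu\cdot x),\qquad\Gamma:=\sum_{x\in G}|c(x)|\lesssim L^DT^{n/2}.
\]

We now use Maurey's sampling argument \cite{Pisier}. Choose $x_1,\dots,x_j\in G$ independently with probabilities $|c(x)|/\Gamma$. The random variables $\Gamma\frac{c(x_i)}{|c(x_i)|}e(-\nu\cdot x_i)$ have mean $\mu(\nu)$ and modulus $\Gamma$. Take $j=\lceil C\Gamma^2\gamma^{-2}L\rceil$. By Hoeffding's inequality and a union bound, with positive probability their average is within $\gamma/2$ of $\mu(\nu)$ for all $R^D$ values of $\nu$. We take such an average as the symbol of $K$.
\end{proof}

For a closed set $X$ define
\[
\delta(X):=\min\big\{|A|:\ A\subset G,\ \|P_X\one_A\|>\tfrac12\big\}.
\]

\begin{lemma}\label{lemma:amplify}
Let $X,\gamma,S$ be as in Lemma~\ref{lemma:sparse}. If $|A|<\delta(X)/\#S$, then $\|P_X\one_A\|\le3\gamma$. Consequently, for every $A\subset G$,
\begin{equation}\label{eq:amplify}
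\|P_X\one_A\|\le L^C\big(|A|/\delta(X)\big)^{\frac1{n+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be supported on $A$ with $\|g\|=1$. Then $Kg$ is supported on $A+S$, which has measure less than $\delta(X)$. Hence
\[
\|P_Xg\|\le\|P_XKg\|+\gamma\le\tfrac12\|Kg\|+\gamma\le\tfrac12\|P_Xg\|+\tfrac32\gamma .
\]
This proves the first claim. For the second, let $A$ be nonempty and choose $\gamma$ so that $L^C\gamma^{-n-2}|A|=\delta(X)/2$. If this gives $\gamma\ge1$, the bound is trivial.
\end{proof}

\section{The Loomis--Whitney inequality and non-concentration}\label{section:LW}

In view of \eqref{eq:amplify}, we need a lower bound for $\delta(X)$.

\begin{proposition}\label{prop:delta}
Every closed set satisfies $\delta(X)\ge L^{-C}M^{-1}$.
\end{proposition}

Fix a closed set $X$. Let $W\subset\Q^D$ be the span of the vectors $\nabla F(\nu)$ with $F\in\mathcal F(X)$ and $\nu\in X$. Put $r=\dim W$ and $\Lambda=W\cap\Z^D$. If $u\in W^\perp$, then the derivative $\partial_u$ maps $I(X)$ to itself. By Taylor's formula every member of $I(X)$ vanishes on $X+W^\perp$, and hence on the complexification of each of these cosets. It follows that
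\begin{equation}\label{eq:cosets}
\text{each coset of $W^\perp$ contains at most $M$ points of $X$.}
\end{equation}

The lattice $\Lambda$ is primitive, so $\Lambda/\ell\Lambda$ is a subspace of $\F_\ell^D$ of dimension $r$. For a class $c\in\F_\ell^D$ that meets $X$, the vectors $\nabla F(c)$ with $F\in\mathcal F(X)$ lie in this subspace. We call them the \emph{normals} of $c$. If $f$ has frequencies in $X$, let $f_c$ be the part of $f$ with frequencies in $c$. The next lemma is an $\ell$-adic form of the multilinear restriction theorem of \cite{BCT}.

\begin{lemma}\label{lemma:broad}
Suppose that $r\ge1$, that $f$ has frequencies in $X$ and that $\|f\|=1$. Let $c_1,\dots,c_r$ be classes modulo $\ell$, not necessarily distinct, from each of which one can choose a normal so as to obtain a basis of $\Lambda/\ell\Lambda$. Then for all $s_1,\dots,s_r\in G$ and $\alpha\ge2$,
\[
\big|\{x\in G:\ |f_{c_i}(x+s_i)|>\alpha\text{ for all }i\}\big|\lesssim\alpha^{-2}(M\alpha^{-2})^{1/D}.
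\]
\end{lemma}

\begin{proof}
Let the chosen normals be the reductions of $w_i=\nabla F_i(\nu_i)\in\Lambda$, where $\nu_i\in X\cap c_i$. For $j\ge0$, let $\rho_{i,j}$ be the function on $\T^D$ obtained by averaging $|f_{c_i}(\cdot+s_i)|^2$ over translations by $\ell^{-j}\Lambda/\Lambda$.

We claim that $\rho_{i,j}$ is invariant under translation by $\ell^{-j-1}w_i$. Its frequencies have the form $u=\nu-\nu'$, where $\nu,\nu'\in X\cap c_i$ and $u\cdot\Lambda\subset\ell^j\Z$. We must show that $\ell^{j+1}$ divides $u\cdot w_i$. This is clear for $j=0$. For $j\ge1$, the primitivity of $\Lambda$ lets us write $u=\ell^ju'+u''$ with $u'\in\Z^D$ and $u''\in W^\perp$. Then
\[
0=F_i(\nu-u'')=F_i(\nu'+\ell^ju')\equiv\ell^ju'\cdot\nabla F_i(\nu')\equiv\ell^ju'\cdot w_i=u\cdot w_i\pmod{\ell^{j+1}},
\]
which proves the claim.

Identify $\ell^{-j-1}\Lambda/\ell^{-j}\Lambda$ with $\F_\ell^r$ by means of the basis $\ell^{-j-1}w_i$. On each orbit of this group, $\rho_{i,j}$ is independent of the $i$th coordinate. Put $\beta=(1+\frac1D)/r$, so that $\beta(r-1)\le1$. For $r\ge2$ the Loomis--Whitney inequality \cite{LW} and Jensen's inequality give, on each orbit,
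\[
\avg\prod_{i=1}^r\rho_{i,j}^\beta\le\prod_{i=1}^r\big(\avg\rho_{i,j}\big)^\beta=\prod_{i=1}^r\rho_{i,j+1}^\beta .
\]
For $r=1$ the same holds because $\rho_{1,j}$ is constant on the orbit.

For large $j$ only frequencies in $W^\perp$ remain in $\rho_{i,j}$. It is then the sum of the squared moduli of the parts of $f_{c_i}(\cdot+s_i)$ that belong to the cosets of $W^\perp$. By \eqref{eq:cosets} it is at most $M$, and its integral is at most $1$. Iterating and applying H\"older's inequality, we get
\[
\int_{\T^D}\prod_{i=1}^r|f_{c_i}(x+s_i)|^{2\beta}\,dx\le M^{1/D}.
\]
Finally $|\nabla f_c|\lesssim N^{1+D/2}$, so $f_c$ varies by less than $1$ on a cube of side $1/R$. Chebyshev's inequality at the level $\alpha/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
We use downward induction on $\dim I(X)$, which takes $O(1)$ values. If $r=0$, then $\#X\le M$ by \eqref{eq:cosets}, and Cauchy--Schwarz gives $\delta(X)\ge1/(4M)$. Assume that $r\ge1$.

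Write $\delta=\delta(X)$ and $P=P_X$. Choose $A\subset G$ with $|A|=\delta$ and $\sigma:=\|\one_AP\|>\frac12$. Let $f$ be a unit eigenvector for the largest eigenvalue of $P\one_AP$, so that
\begin{equation}\label{eq:eigen}
f=Pf,\qquad P\one_Af=\sigma^2f,\qquad\|\one_Af\|=\sigma .
\end{equation}
Take $K$ and $S$ from Lemma~\ref{lemma:sparse} with $\gamma=1/(40D)$, and put $\eta=(16D)^{-1}(\#S)^{-1/2}$. Then $\eta\ge L^{-C}$. Let $T=L^{C_1}$ with $C_1$ large. We may assume that $M\delta\le L^{-C_2}$, where $C_2$ is large in terms of $C_1$, since otherwise there is nothing to prove.

\smallskip
\emph{Step 1: concentration modulo each prime.} Fix $\ell\le T$. For a subspace $U\subset\Lambda/\ell\Lambda$, let $f_U$ be the sum of the $f_c$ over the classes whose normals all lie in $U$. We show that
\begin{equation}\label{eq:narrow}
\|f_U\|\ge\eta\quad\text{for some proper subspace $U$.}
\end{equation}

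Put $\alpha=\eta\,\delta^{-1/2}\ell^{-D}\ge2$ and $\Delta=S-S$. Let $t\Delta$ denote the $t$-fold sumset, with $0\Delta=\{0\}$. For $x\in G$ and $t\ge0$, let $U_t(x)$ be the span of the normals of all classes $c$ such that $|f_c|>\alpha$ somewhere on $x+t\Delta$. These subspaces increase with $t$.

Call $x$ \emph{broad} if $U_r(x)=\Lambda/\ell\Lambda$. There are at most $L^C$ choices of $r$ classes and $r$ shifts in $r\Delta$. By Lemma~\ref{lemma:broad}, the broad points form a set of measure at most $L^C\delta(M\delta)^{1/D}$, where $C$ does not depend on $C_2$. By \eqref{eq:amplify}, the norm of $f$ on this set is at most $\frac14$.

If $x$ is not broad, there is a least $t\le r-1$ with $U_t(x)=U_{t+1}(x)$. Let $A_t$ be the set of such $x\in A$, and let $A_{t,U}$ be the subset of $A_t$ on which $U_t(x)=U$. Fix $t$ with $\|\one_{A_t}f\|\ge1/(4D)$. If $x,x'\in A_t$ and $x-x'\in\Delta$, then
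\[
U_t(x')\subset U_{t+1}(x)=U_t(x),
\]
and by symmetry the two ends are equal. Hence the sets $A_{t,U}+S$ are pairwise disjoint as $U$ varies.

Let $A'$ be the union of those $A_{t,U}$ whose measure is less than $\delta/\#S$. For each of them Lemma~\ref{lemma:amplify} gives $\|K\one_{A_{t,U}}\|\le4\gamma$. The ranges of these operators have disjoint supports. So $\|K\one_{A'}\|\le4\gamma$, and $\|\one_{A'}f\|\le\|P\one_{A'}\|\le5\gamma=1/(8D)$. At most $\#S$ sets $A_{t,U}$ remain, and one of them satisfies
\[
\|\one_{A_{t,U}}f\|\ge(8D)^{-1}(\#S)^{-1/2}=2\eta .
\]
On this set $U_0(x)\subset U$, so that $|f-f_U|\le\ell^D\alpha=\eta\delta^{-1/2}$. This proves \eqref{eq:narrow}.

\smallskip
\emph{Step 2: from congruences to equations.} We argue as in the larger sieve \cite{Gallagher}. Let $\mu$ be the probability measure $|\widehat f|^2$ on $X$. For a subspace $W'\subset W$ put
\[
X(W')=\{\nu\in X:\ \nabla F(\nu)\in W'\text{ for all }F\in\mathcal F(X)\}.
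\]
We claim that $\mu(X(W'))\ge\eta^2/2$ for some proper subspace $W'$. Suppose not, and draw $\nu_1,\dots,\nu_r$ independently from $\mu$. Fix $\ell\le T$ and take $U$ from \eqref{eq:narrow}. At each draw, with conditional probability at least $\eta^2/2$, the new point has all its normals in $U$ and its gradients enlarge the rational span obtained so far, unless that span is already $W$.

So with probability at least $(\eta^2/2)^r$, the integer matrix with rows $\nabla F(\nu_i)$, where $F\in\mathcal F(X)$ and $i\le r$, has rank $r$ over $\Q$ and smaller rank modulo $\ell$. For a given matrix, all the primes for which this happens divide one nonzero minor, whose size is at most $N^C$. Summing over $\ell$ with the weights $\log\ell$ gives $\vartheta(T)(\eta^2/2)^r\lesssim L$. This is false if $C_1$ is large enough, and the claim follows.

\smallskip
\emph{Step 3: the induction.} The set $X'=X(W')$ is closed and is a proper subset of $X$. Hence $\dim I(X')>\dim I(X)$. By \eqref{eq:eigen},
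\[
\|P_{X'}\one_A\|\ge\|P_{X'}\one_Af\|=\sigma^2\|P_{X'}f\|\ge\eta/8 .
\]
Applying \eqref{eq:amplify} to $X'$ gives $\delta\ge L^{-C}\delta(X')$, and the induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:varieties}]
By interpolation with Plancherel's theorem we may take $p=2+\frac4n$, so that $\frac12-\frac1p=\frac1{n+2}$. Let $f$ have frequencies in $X$ and norm $1$, and let $A=\{x\in G:|f(x)|>\alpha\}$. By \eqref{eq:amplify} and Proposition~\ref{prop:delta},
\[
\alpha|A|^{1/2}\le L^C(M|A|)^{\frac1{n+2}},\qquad\text{that is,}\qquad\alpha|A|^{1/p}\le L^CM^{\frac1{n+2}}.
\]
Since $|f|\le(3N)^{D/2}$, there are $O(L)$ dyadic values $\alpha\ge1$ to consider. This proves the estimate in $L^p(G)$. Applying it to all translates of $f$ and averaging gives the estimate in $L^p(\T^D)$.
\end{proof}

\section{A decomposition by composite moduli}\label{section:decomposition}

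From now on $\form$ is nonsingular of degree $k\ge3$, and $D=d+1$. Write frequencies as $\nu=(n,\tau)\in\Z^d\times\Z$. For a positive integer $q$, let $\Pi_q$ be the Fourier multiplier whose symbol is the indicator function of the congruence
\[
\tau\equiv\form(n)\pmod q .
\]
The symbol has period $q$, so $\Pi_q$ is a convolution with a measure on $\T^D[q]$. In particular it acts separately on each coset of $\T^D[q]$.

Let $q$ be a product of six distinct primes. We call a set $A\subset\T^D$ \emph{$(q,J)$-thin} if, whenever $b$ is a product of three of these primes, each coset of $\T^D[b]$ contains at most $J$ points of $A$.

\begin{theorem}\label{theorem:local}
Let $Y$ be sufficiently large in terms of $\form$, let $q$ be a product of six distinct primes in $[Y,2Y]$, and let $J=Y^{d/7-8}$. If $A\subset\T^D[q]$ is $(q,J)$-thin and $|g|\le\one_A$, then
\[
\sum_{z\in\T^D[q]}|\Pi_qg(z)|^2\lesssim\frac{\#A}q .
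\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main} assuming Theorem~\ref{theorem:local}]
Let $N_1=\dots=N_d=N$, and let $N_D\eqsim N^k$ be an integer that bounds $|\form|$ on $[-N,N]^d$. Put $B=\prod_i[-N_i,N_i]$. Fix $0<\epsilon\le1$, let $X$ be the set of integer points of the graph $\tau=\form(n)$ in the larger box $N^\epsilon B$, and write $P=P_X$.

If $\form$ is affine on an affine subspace, then it vanishes on the parallel linear subspace. So the integer points on any affine subspace of the graph span an affine subspace of dimension at most $m(\form)$. Theorem~\ref{theorem:varieties} therefore applies to $X$, with dimension $d$ and
\[
M=(3N^{1+\epsilon})^{m(\form)} .
\]
This proves Theorem~\ref{theorem:main} for $p\le2+\frac4d$. By H\"older's inequality it also gives
\begin{equation}\label{eq:base}
\|P\one_\Omega\|\le L^C(M|\Omega|)^{\frac1{d+2}}\qquad\text{for measurable }\Omega\subset\T^D .
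\end{equation}
It remains to treat $d\ge57$ and, by interpolation, $p=p_d$. Then
\[
\theta:=\frac12-\frac1p=\frac{21}{20d+98}.
\]
We shall prove that $\|E_Na\|_p\lesssim L^CM^\theta\|a\|_{\ell^2}$. This gives \eqref{eq:main} because $\epsilon$ is arbitrary. When $m(\form)=0$ we have $M=1$ and may take $\epsilon=1$.

\smallskip
\emph{Step 1: duality.} Call a function $u$ on $\T^D$ \emph{tame} if $|\partial^\beta u|\lesssim_\beta N_1^{\beta_1}\cdots N_D^{\beta_D}$ for every multi-index $\beta$. The Fourier coefficients of a tame function outside $N^\epsilon B$ have $\ell^2$ norm $O_j(N^{-j})$ for every $j$.

Let $\mathcal G$ be the grid in $\T^D$ with spacing $(100DN_i)^{-1}$ in the $i$th coordinate, and let $\mathcal C$ be its cell centred at the origin. Choose a tame even function $0\le\phi\le1$, supported in the interior of $\mathcal C$, with $\int\phi\eqsim|\mathcal C|$. Then $\widehat\phi\eqsim|\mathcal C|$ on $B$. Let $f=E_Na$ with $\|a\|_{\ell^2}=1$. For $\alpha\ge1$ put
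\[
Z=\{z\in\mathcal G:|f(z)|>\alpha\},\qquad A=Z+\mathcal C,\qquad g=\sum_{z\in Z}\frac{f(z)}{|f(z)|}\,\phi(\cdot-z).
\]
The function $g$ is tame, and $|g|\le\one_A$. Moreover
\[
\alpha|A|\le|\mathcal C|\sum_{z\in Z}|f(z)|=|\mathcal C|\sum_{\nu\in B}\widehat f(\nu)\overline{\widehat g(\nu)}\,\widehat\phi(\nu)^{-1}\lesssim\|Pg\| .
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\|Pg\|\lesssim L^C(M|A|)^\theta|A|^{1/2}.
\end{equation}
Indeed, this gives $\alpha|A|^{1/p}\lesssim L^CM^\theta$. We then sum over dyadic $\alpha$ and average over translates of $f$, as in the proof of Theorem~\ref{theorem:varieties}.

Assume that $Z$ is nonempty. For a large constant $C_1$, define $Y$ by
\begin{equation}\label{eq:Y}
Y^{3/\theta}M|A|=L^{-C_1}.
\end{equation}
Then $Y\le N^C$, and \eqref{eq:goal} follows from
\begin{equation}\label{eq:goal2}
\|Pg\|^2\lesssim L^CY^{-6}|A| .
\end{equation}
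This is trivial for bounded $Y$, so we assume that $Y$ is large. Since $Y^{-6}|A|\ge N^{-C}$, errors that are $O_j(N^{-j})$ for every $j$ may be ignored.

\smallskip
\emph{Step 2: the decomposition.} Let $\mathcal B$ and $\mathcal R$ be the sets of products of three, respectively six, distinct primes in $[Y,2Y]$. Then $Y^3L^{-3}\lesssim\#\mathcal B\lesssim Y^3$. Let $J=Y^{d/7-8}$. For $j=1,2,3$ and $b\in\mathcal B$, let $\Omega_b^j$ be the union of the cosets of $\T^D[b]$ that contain more than $J$ points of $Z+j\mathcal C$. By Markov's inequality, $|\Omega_b^3|\lesssim b^D|A|/J$. So the set $\Omega=\bigcup_{b\in\mathcal B}\Omega_b^3$ satisfies
\[
|\Omega|\lesssim Y^{3d+6}J^{-1}|A|=Y^{\frac{20d}7+14}|A|=Y^{3/\theta}|A| .
\]
If $C_1$ is large enough, \eqref{eq:base} and \eqref{eq:Y} now give
\begin{equation}\label{eq:half}
\|P\one_\Omega\|\le\tfrac12 .
\end{equation}

Let $\chi_b=\one_{\Omega_b^2}*\phi/\!\int\phi$. This function is tame, takes values in $[0,1]$ and is invariant under $\T^D[b]$. Since $\Omega_b^j+\mathcal C\subset\Omega_b^{j+1}$, it equals $1$ on $\Omega_b^1$ and vanishes outside $\Omega_b^3$. Put
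\[
\psi_q=\prod_{b\in\mathcal B,\ b\mid q}(1-\chi_b),\qquad\omega=\avg_{b\in\mathcal B}\chi_b+\avg_{q\in\mathcal R}\psi_q .
\]
Each $q\in\mathcal R$ has $20$ divisors in $\mathcal B$, and $\psi_q\ge1-\sum_{b\mid q}\chi_b$. Averaging over $q$ gives $\avg_q\psi_q+20\avg_b\chi_b\ge1$, and hence $\omega\ge\frac1{20}$. Thus $u=g/\omega$ is tame, $|u|\le20\cdot\one_A$, and
\begin{equation}\label{eq:split}
g=\avg_{q\in\mathcal R}\psi_qu+\avg_{b\in\mathcal B}\chi_bu .
\end{equation}

\smallskip
\emph{Step 3: the thin part.} The function $\psi_qu$ vanishes outside $A\setminus\bigcup_{b\mid q}\Omega_b^1$, and this set is $(q,J)$-thin. Apply Theorem~\ref{theorem:local} on each coset of $\T^D[q]$ and integrate. Since $P=P\Pi_q$, we obtain
\[
\|P(\psi_qu)\|^2\le\|\Pi_q(\psi_qu)\|^2\lesssim Y^{-6}|A| .
\]

\smallskip
\emph{Step 4: the crowded part.} Multiplication by $\chi_b$ commutes with $\Pi_b$. Put
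\[
h=\avg_{b\in\mathcal B}\Pi_b(\chi_bu)=\avg_{b\in\mathcal B}\chi_b\,\Pi_bu .
\]
The first expression shows that $Ph=P\avg_b\chi_bu$. The second shows that $h$ vanishes outside $\Omega$. By \eqref{eq:half} we have $\|Ph\|\le\frac12\|h\|$, and so $\|Ph\|\le\|h-Ph\|$.

If $(n,\tau)\in N^\epsilon B\setminus X$, then $\tau-\form(n)$ is a nonzero integer of size at most $N^C$. It has $O(L^3)$ divisors in $\mathcal B$. We apply Cauchy--Schwarz at each such frequency. The frequencies outside $N^\epsilon B$ are negligible because $\chi_bu$ and $u$ are tame. Up to negligible errors, we find that
\[
\|h-Ph\|^2\lesssim\frac{L^3}{(\#\mathcal B)^2}\sum_b\|\Pi_b(\chi_bu)\|^2\le\frac{L^3}{(\#\mathcal B)^2}\sum_b\|\Pi_bu\|^2,
\]
and, by the same count of divisors,
\[
\sum_b\|\Pi_bu\|^2\lesssim L^3\|u\|^2+\#\mathcal B\,\|Pu\|^2 .
\]
We have $\theta(d+2)\le2$, so \eqref{eq:base} and \eqref{eq:Y} give $\|Pu\|^2\lesssim L^CY^{-3}|A|$. Therefore $\|Ph\|^2\lesssim L^CY^{-6}|A|$. Together with Step~3 and \eqref{eq:split}, this proves \eqref{eq:goal2}.
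\end{proof}

\section{Proof of Theorem~\ref{theorem:local}}\label{section:local}

We use Deligne's estimate in the following form.

\begin{Deligne}[\cite{Deligne,Katz}]
Let $\Psi$ be an integral form of degree $k\ge2$ in $s$ variables, and let $\sigma$ be the dimension of $\{x\in\C^s:\nabla\Psi(x)=0\}$. For all sufficiently large primes $\ell$, all integers $a$ prime to $\ell$ and all $v\in\Z^s$,
\[
\Big|\sum_{x\in\F_\ell^s}e\Big(\frac{a\Psi(x)+v\cdot x}\ell\Big)\Big|\le(k-1)^s\ell^{(s+\sigma)/2}.
\]
\end{Deligne}

\noindent For $\sigma=0$ this is \cite[Th\'eor\`eme~8.4]{Deligne}, which allows arbitrary terms of lower degree. In general, Bertini's theorem provides a rational subspace of codimension $\sigma$ on which $\Psi$ is nonsingular, and one applies the case $\sigma=0$ to each of its cosets modulo $\ell$.

Put $(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)=(1,-1,1,-1)$. Let $\mathcal V$ be the space of quadruples $(n_1,\dots,n_4)$ of $d$-vectors with $\sum_i\varepsilon_in_i=0$. Let $\mathcal W$ be the space of $4\times4$ arrays $(n_{ij})$ of $d$-vectors whose rows and columns all lie in $\mathcal V$. The entries with $i,j\le3$ are coordinates on $\mathcal W$. So
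\[
\Psi=\sum_{i,j=1}^4\varepsilon_i\varepsilon_j\form(n_{ij}),\qquad(n_{ij})\in\mathcal W,
\]
is an integral form in $9d$ variables.

\begin{proposition}\label{prop:singular}
The set of critical points of $\Psi$ on $\mathcal W(\C)$ has dimension at most $29d/7$.
\end{proposition}

\begin{remark}
If $\form$ were a nonsingular quadratic form, this dimension would be $5d$. The gain in Theorem~\ref{theorem:main} comes from the inequality $29/7<5$.
\end{remark}

For the proof, define $\pi:\mathcal V(\C)\to\C^{3d}$ by
\[
\pi(n_1,\dots,n_4)=\big(\nabla\form(n_i)-\nabla\form(n_4)\big)_{i=1}^3 .
\]
The homogeneous map $\nabla\form:\C^d\to\C^d$ vanishes only at the origin, so it is a finite map.

\begin{lemma}\label{lemma:corank}
Let $\mathcal V_\kappa$ be the set of points of $\mathcal V(\C)$ at which the kernel of the differential of $\pi$ has dimension at least $\kappa$, where $0\le\kappa\le3d$. Then $\dim\mathcal V_\kappa\le3d-2\kappa/3$.
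\end{lemma}

\begin{proof}
Let $\rho(x)$ be the corank of the Hessian of $\form$ at $x$. We first note that
\begin{equation}\label{eq:hessian}
\dim\{x\in\C^d:\rho(x)\ge\rho\}\le d-\rho\qquad(0\le\rho\le d).
\end{equation}
Indeed, the restriction of $\nabla\form$ to an irreducible component of this set has finite fibres. Its differential is therefore injective at a general point, and the rank of the Hessian there is at least the dimension of the component.

The set $\mathcal V_\kappa$ is a closed cone, so each of its components contains the origin. Hence
\[
\dim\mathcal V_\kappa\le d+\dim\big(\mathcal V_\kappa\cap\{n_4=0\}\big).
\]
Since $k\ge3$, the Hessian of $\form$ vanishes at the origin. In the coordinates $n_1,n_2,n_3$ on $\mathcal V$, the differential of $\pi$ at a point with $n_4=0$ is therefore block diagonal. Its kernel has dimension $\rho(n_1)+\rho(n_2)+\rho(n_3)$. If this sum is at least $\kappa$, then two of its terms add up to at least $2\kappa/3$. Any two of $n_1,n_2,n_3$ are coordinates on the subspace $n_4=0$. So \eqref{eq:hessian} gives $\dim(\mathcal V_\kappa\cap\{n_4=0\})\le2d-2\kappa/3$.
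\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
By Lagrange multipliers, an array in $\mathcal W(\C)$ is critical exactly when
\[
\nabla\form(n_{ij})=x_i+y_j\qquad(1\le i,j\le4)
\]
for some $x_i,y_j\in\C^d$. In that case its four columns have a common image $\xi=(x_i-x_4)_{i\le3}$ under $\pi$, and its four rows have a common image $\zeta=(y_j-y_4)_{j\le3}$.

Let $Z$ be an irreducible component of the critical set, and let $\sigma=\dim Z$. Let $\sigma_1$ and $\sigma_2$ be the dimensions of the images of $Z$ under $\xi$ and $\zeta$. The triple $(\xi,\zeta,n_{44})$ determines every $\nabla\form(n_{ij})$, so it determines the array up to finitely many choices. Thus
\begin{equation}\label{eq:sigma}
\sigma\le\sigma_1+\sigma_2+d .
\end{equation}

Let $Z_j\subset\mathcal V(\C)$ be the closure of the set of $j$th columns of arrays in $Z$. It is irreducible, and its image under $\pi$ has dimension $\sigma_1$. A general fibre of $\pi$ on $Z_j$ therefore has dimension $\kappa_j=\dim Z_j-\sigma_1$, and $Z_j\subset\mathcal V_{\kappa_j}$. By Lemma~\ref{lemma:corank},
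\[
\sigma_1+\tfrac53\kappa_j\le3d .
\]
An array is determined by its first three columns. So a general fibre of $\xi$ on $Z$ embeds in the product of the corresponding fibres in $Z_1,Z_2,Z_3$. It follows that
\[
\sigma-\sigma_1\le\kappa_1+\kappa_2+\kappa_3\le\tfrac95(3d-\sigma_1),\qquad\text{that is,}\qquad4\sigma_1\le27d-5\sigma .
\]
The same argument for rows gives $4\sigma_2\le27d-5\sigma$. Inserting both bounds in \eqref{eq:sigma} yields $14\sigma\le58d$.
\end{proof}

For a large prime $\ell$ and an integer $a$ prime to $\ell$, define
\[
K_{a/\ell}(x)=\ell^{-d}\sum_{n\in\F_\ell^d}e\big(n\cdot x-a\form(n)/\ell\big),\qquad x\in\T^d[\ell].
\]
Convolution with $K_{a/\ell}$, with respect to counting measure, is the unitary operator with symbol $e(-a\form(n)/\ell)$. Writing $K=K_{a/\ell}$, put
\[
S_{a/\ell}(x_1,x_2,x_3,x_4)=\sum_{y\in\T^d[\ell]}K(y-x_1)\overline{K(y-x_2)}K(y-x_3)\overline{K(y-x_4)} .
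\]

\begin{lemma}\label{lemma:moment}
We have $|K_{a/\ell}|\lesssim\ell^{-d/2}$. Moreover, for every $x_1\in\T^d[\ell]$,
\[
\sum_{x_2,x_3,x_4\in\T^d[\ell]}|S_{a/\ell}(x_1,x_2,x_3,x_4)|^4\lesssim\ell^{-17d/7}.
\]
\end{lemma}

\begin{proof}
The first bound is Deligne's Theorem for $\form$. For the second we may take $x_1=0$, by translation invariance. Expanding the four kernels and summing over $y$ gives
\[
S_{a/\ell}(x_1,\dots,x_4)=\ell^{-3d}\sum_{(n_i)\in\mathcal V(\F_\ell)}\Phi(n_1,\dots,n_4)\,e\Big(-\sum_i\varepsilon_in_i\cdot x_i\Big),
\]
where $\Phi(n_1,\dots,n_4)=e\big(-\frac a\ell\sum_i\varepsilon_i\form(n_i)\big)$. As $x_2,x_3,x_4$ vary, these are the Fourier coefficients of $\Phi$ on $\mathcal V(\F_\ell)$, each taken once. By orthogonality, the sum of the fourth powers of their moduli equals
\[
\ell^{-9d}\sum_{w\in\mathcal W(\F_\ell)}e\big(-a\Psi(w)/\ell\big).
\]
By Deligne's Theorem and Proposition~\ref{prop:singular}, this is $O(\ell^{-9d+(9d+29d/7)/2})=O(\ell^{-17d/7})$.
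\end{proof}

Let $q=\ell_1\cdots\ell_6$, $Y$ and $J$ be as in Theorem~\ref{theorem:local}. In the rest of this section, norms and inner products are taken with respect to counting measure. For $a\in\Z/q$, let $U_a$ be the operator on $\T^d[q]$ with symbol $e(-a\form(n)/q)$. Thin subsets of $\T^d$ are defined in the same way as thin subsets of $\T^D$. The next lemma is the uncertainty principle mentioned in the introduction.

\begin{lemma}\label{lemma:uncertainty}
Let $A,A'\subset\T^d[q]$ be $(q,J)$-thin, and let $|g|\le\one_A$ and $|g'|\le\one_{A'}$. If $a\not\equiv0\pmod q$, then
\[
|\langle U_ag,g'\rangle|\lesssim Y^{-6}(\#A+\#A').
\]
\end{lemma}

\begin{proof}
Write $\T^d[q]=G_1\times\dots\times G_6$ with $G_i=\T^d[\ell_i]$, and write $a/q\equiv\sum_ia_i/\ell_i$ modulo $1$. Then $U_a$ is a tensor product. Its $i$th factor is the identity if $\ell_i\mid a_i$, and is convolution with $K_{a_i/\ell_i}$ otherwise. Let $j\ge1$ be the number of factors of the second kind.

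Suppose that $j\le5$. The operator acts separately on each coset of the product of the $j$ groups concerned, with a kernel of size $O(Y^{-jd/2})$. Such a coset contains at most $J$ points of a thin set if $j\le3$, and $O(JY^{(j-3)d})$ points if $j\ge3$. In each of the five cases Schur's test gives
\[
\|\one_{A'}U_a\one_A\|\lesssim JY^{-d/2}\le Y^{-6},
\]
which is enough.

Now suppose that $j=6$. Here Schur's test gives only $O(J)$. Put $H=G_1\times\dots\times G_4$ and $H'=G_5\times G_6$, and write $U_a=U\otimes U'$ accordingly. For $v\in H'$ let $g_v=g(\cdot,v)$ and $A_v=\{x\in H:(x,v)\in A\}$. Write $x^{(i)}$ for the component of $x\in H$ in $G_i$, and put $S_i=S_{a_i/\ell_i}$. Expanding the fourth power and applying H\"older's inequality, we have
\begin{align*}
\|Ug_v\|_4^4&\le\sum_{x_1,\dots,x_4\in A_v}\ \prod_{i=1}^4\big|S_i(x_1^{(i)},\dots,x_4^{(i)})\big|\\
&\le\prod_{i=1}^4\Big(\sum_{x_1,\dots,x_4\in A_v}\big|S_i(x_1^{(i)},\dots,x_4^{(i)})\big|^4\Big)^{1/4}.
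\end{align*}
The points of $A_v$ with a given component in $G_i$ lie in one coset of the product of the other three factors of $H$. There are at most $J$ of them. We use this for $x_2,x_3,x_4$, and Lemma~\ref{lemma:moment} gives
\begin{equation}\label{eq:L4}
\|Ug_v\|_4^4\lesssim J^3Y^{-17d/7}\,\#A_v .
\end{equation}

Let $\widetilde A$ be the projection of $A'$ to $H$. The operator $U'$ is unitary, and $\#\widetilde A\le\#A'$. Hence
\[
\|\one_{A'}U_ag\|^2\le\|\one_{\widetilde A\times H'}U_ag\|^2=\sum_{v\in H'}\|\one_{\widetilde A}Ug_v\|^2\le(\#A')^{1/2}\sum_{v\in H'}\|Ug_v\|_4^2 .
\]
Apply \eqref{eq:L4} and Cauchy--Schwarz in $v$, using $\#H'\lesssim Y^{2d}$. We obtain
\[
|\langle U_ag,g'\rangle|\le(\#A')^{1/2}\|\one_{A'}U_ag\|\lesssim\big(J^3Y^{-3d/7}\big)^{1/4}(\#A)^{1/4}(\#A')^{3/4}.
\]
Since $J^3Y^{-3d/7}=Y^{-24}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:local}]
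For $t\in\T[q]$, let $g_t=g(\cdot,t)$ and let $A_t\subset\T^d[q]$ be the corresponding slice of $A$. Each $A_t$ is $(q,J)$-thin. The symbol of $\Pi_q$ is $q^{-1}\sum_{a\in\Z/q}e(a(\tau-\form(n))/q)$, so
\[
\|\Pi_qg\|^2=\langle\Pi_qg,g\rangle=\frac1q\sum_{a\in\Z/q}\ \sum_{t\in\T[q]}\langle U_ag_{t+a/q},g_t\rangle .
\]
For $a=0$ the inner sum is at most $\#A$. For each of the other $q-1\lesssim Y^6$ values of $a$ it is $O(Y^{-6}\#A)$, by Lemma~\ref{lemma:uncertainty}. The total is $O(\#A/q)$, as required.
\end{proof}

\begin{thebibliography}{GMO24}

\bibitem[BCT06]{BCT} J.~Bennett, A.~Carbery and T.~Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. \textbf{196} (2006), 261--302.

\bibitem[Bou13]{Bourgain:moment} J.~Bourgain, \emph{Moment inequalities for trigonometric polynomials with spectrum in curved hypersurfaces}, Israel J. Math. \textbf{193} (2013), 441--458.

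\bibitem[BD15]{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem[BD17]{BD:Hypersurf} J.~Bourgain and C.~Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. \textbf{133} (2017), 279--311.

\bibitem[BG11]{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem[Cha89]{Chardin} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[CHP20]{CHP} B.~Cook, K.~Hughes and E.~Palsson, \emph{Supercritical discrete restriction estimates for forms in many variables}, arXiv:2004.02301.

\bibitem[Del74]{Deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

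\bibitem[Gal71]{Gallagher} P.~X.~Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem[GMO24]{GMO} L.~Guth, D.~Maldague and C.~Oh, \emph{$l^2$ decoupling theorem for surfaces in $\R^3$}, arXiv:2403.18431.

\bibitem[HB94]{HB} D.~R.~Heath-Brown, \emph{The density of rational points on non-singular hypersurfaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994), 13--29.

\bibitem[HH16]{HH} K.~Henriot and K.~Hughes, \emph{Discrete restriction estimates of epsilon-removal type for $k$th-powers and $k$-paraboloids}, arXiv:1610.03984.

\bibitem[JW26]{JW} Y.~Jing and S.~Wu, \emph{Near diagonal additive energy bound for points on algebraic surfaces}, arXiv:2608.14467.

\bibitem[Kat99]{Katz} N.~M.~Katz, \emph{Estimates for ``singular'' exponential sums}, Internat. Math. Res. Notices (1999), no.~16, 875--899.

\bibitem[LW49]{LW} L.~H.~Loomis and H.~Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

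\bibitem[Pez26]{Pezzi} D.~Pezzi, \emph{Sharp eigenfunction bounds on the torus for large $p$}, arXiv:2603.10927.

\bibitem[Pis81]{Pisier} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.~V, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem[Wei26]{Wei} L.~Wei, \emph{Sharp endpoint Strichartz estimates on the torus from a single subcritical estimate}, arXiv:2612.43362.

\end{thebibliography}

\end{document}
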